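\documentclass[10pt,twoside,reqno]{amsart}
\usepackage{amssymb}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\B{{\mathcal B}}
\def\D{{\mathcal D}}
\def\F{{\mathcal F}}
\def\MM{{\mathcal M}}
\def\PP{{\mathcal P}}
\def\GG{{\mathbf G}}
\def\e{\varepsilon}
\def\L{\Lambda}
\def\no{\noindent}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator*{\mean}{mean}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{claim}{Claim}
\newtheorem{example}{Example}
\numberwithin{equation}{section}
\newenvironment{proofclaim}{{\noindent\it Proof of claim.}}{\hfill$\triangle$\medskip}

\title{Spectral Gaps for Doubling Phases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Poltoratski's gap theorem computes the largest spectral gap of a measure on a closed set through a density condition and an energy condition. We replace both by one local polynomial inequality, and extend the result from exponentials to spaces of entire functions whose phase has a doubling property and may grow much faster than linearly. The same formula gives the type of a measure. Among doubling phases it is valid exactly for those of positive interior Beurling--Malliavin density.
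\end{abstract}

\maketitle

\section{Introduction}

A finite complex measure $\mu$ on the real line has a spectral gap if its Fourier transform
$$\hat\mu(s)=\int e^{-ist}\,d\mu(t)$$
vanishes on an interval. It is an instance of the Uncertainty Principle \cite{HJ} that such a measure cannot live on a very thin set. The gap problem asks, for a closed set $X$, for the supremum $\GG_X$ of the lengths of the gaps of non-zero measures on $X$. The type problem asks the same for the measures $g\sigma$, $g\in L^2(\sigma)$, where $\sigma$ is fixed.

Beurling showed that $\GG_X=0$ if $X$ misses a long sequence of intervals, see \cite{K}. For separated sequences $\GG_X$ was found by Mitkovski and Poltoratski \cite{MiP}; a short proof is in \cite{BBU}. The general case is the main theorem of Poltoratski's paper \cite{P1}: $\GG_X=2\pi C_X$, where $C_X$ is the supremal density of a sequence in $X$ that satisfies a Poisson-summable energy condition on a short partition of the line. His formulas for the type \cite{P2,P3} rest on the same class of sequences. See \cite{P4} for a recent account.

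These theorems concern exponentials. For other spectral transforms the Paley--Wiener space is replaced by a de Branges space, and the arclength by a phase measure $m$. Makarov and Poltoratski \cite{MP} extended the Beurling--Malliavin theorem \cite{BM}, the companion of the gap theorem, to $dm\asymp|x|^\kappa dx$ with $\kappa\ge0$. For doubling phases there are results in terms of uniform densities, by Marzo, Nitzan and Olsen \cite{MNO} and by Bergman \cite{Be}. For the gap and type problems in general spaces, the criteria known to us require the existence of an auxiliary entire function \cite{dB,BW}. We know of no metric formula, even for $dm=|x|\,dx$.

Our main result, theorem \ref{main}, gives such a formula for a class of phases that contains all the powers $\kappa\geq0$, singular doubling measures, and densities such as $e^{|x|}$ or $\exp e^{|x|}$. It covers closed sets, Bernstein weights and $L^p$-spaces. For exponentials it says that $\GG_X/2\pi$ is the infimum of those $a$ for which there is a long sequence of intervals $I_n$, $|I_n|\le1+\dist(0,I_n)$, with polynomials $P_n$ such that
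\begin{equation}\label{intro}
\deg P_n<a|I_n|,\qquad \sup_{I_n}|P_n|>2^{a|I_n|}\sup_{X\cap I_n}|P_n|.
\end{equation}
No sequence has to be selected from $X$, and there is no energy series. Beurling's theorem is the case $P_n=1$. The theorem of \cite{P1} follows, and each term of its energy series can be taken to be $O(|I_n|^2)$. The type of a measure is expressed through the norms of its local orthogonal polynomials.

The hypotheses cannot be dropped. For a doubling $m$, the formula holds for all $X$ if and only if $m$ has positive interior density. It can fail without doubling, and the base $2$ in \eqref{intro} cannot be lowered. We do not address whether the supremum defining the gap is attained.

The proof uses neither \cite{P1} nor the Beurling--Malliavin multiplier theorem. It combines local interpolation with a stopping time argument, and several ingredients are borrowed. Bounding a space by means of the Cauchy integral of an annihilating measure is classical \cite{dB,K}. Lemma \ref{heavy} is a version of Beurling's lemma, which was derived from a weak-type inequality for power phases in \cite{MP}; it is also akin to Sawyer's mixed weak-type inequalities \cite{Sa}. Lemma \ref{cells} is a standard atomization, cf.\ \cite{MNO}. The a priori estimate in part II of the proof is in the spirit of Koosis' theorem on logarithmic sums \cite{K}.

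\medskip
The paper is organized as follows:
\begin{itemize}
\item Section \ref{phase} states the gap and type problems for a general phase.
\item Section \ref{def} defines regular phases and thick intervals.
\item Section \ref{proof} is devoted to the main theorem.
\item Section \ref{tech} supplies three lemmas used in its proof.
\item Section \ref{metric} gives metric versions and recovers the theorem of \cite{P1}.
\item Section \ref{sharp} deals with sharpness.
\end{itemize}

\section{Spectral gap relative to a phase measure}\label{phase}

Let $m\ne0$ be a positive locally finite measure on $\R$ whose potentials
$$U_I(z)=\int_I\log|z-t|\,dm(t)$$
over bounded sets $I$ are continuous. Fix a subharmonic function $U$ in $\C$ with Riesz measure $m$ and $U(\bar z)=U(z)$. For $a>0$ let $\B_a$ be the space of entire functions $f$ for which
$$F=fe^{-aU}$$
is bounded in $\C$. We keep this convention on $f$ and $F$ throughout. The set of restrictions $F|_\R$ does not depend on the choice of $U$. A finite measure $\mu$ on $\R$ \emph{annihilates} $\B_a$ if $\int F\,d\mu=0$ for all $f\in\B_a$.

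We treat two settings together. Each has a seminorm $\|\cdot\|$, local seminorms $\|\cdot\|_I$ with $\|1\|_I\le1$, and a dual class of measures $\MM$.

\smallskip
\no(W) A lower semicontinuous weight $W:\R\to[1,\infty]$ is given. Then $\|F\|=\sup_\R|F|/W$, $\|F\|_I=\sup_I|F|/W$, and $\MM=\{\mu:\int W\,d|\mu|<\infty\}$.

\smallskip
\no(L) A finite positive measure $\sigma$ and $1\le p<\infty$ are given. Then $\|\cdot\|$ is the norm of $L^p(\sigma)$, $\MM=\{g\sigma:g\in L^{p'}(\sigma)\}$, and
$$\|F\|_I^p=\frac1{|I|+\sigma(I)}\int_I|F|^p\,d\sigma .$$

In either setting put
$$G=\sup\{\,a\ |\ \text{some non-zero }\mu\in\MM\text{ annihilates }\B_a\,\},$$
with $\sup\emptyset=0$ and $\inf\emptyset=\infty$. A closed set $X$ corresponds to $W=1$ on $X$ and $W=\infty$ elsewhere. In that case we write $G=G_X(m)$.

If $dm=dx$, then $U=\pi|y|$ and $\B_a$ is the Bernstein space of type $\pi a$. It is annihilated by $\mu$ exactly when $\hat\mu=0$ on $[-\pi a,\pi a]$. So $\GG_X=2\pi G_X(dx)$, and in setting (L) with $p=2$ the number $2\pi G$ is the exponential type of $\sigma$. More generally, let $E$ be a de Branges function without real zeros, $\Theta=E^\#/E$ and $dm=(\arg\Theta)'dx/2\pi$. Then $U=\log|E(x+i|y|)|$, and $\B_1/E$ is the model space $H^\infty\cap\Theta\overline{H^\infty}$.

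\section{The main definition}\label{def}

For a bounded interval $I$ let $x_I$ be its center and $LI$ the concentric interval of length $L|I|$. Put
$$d_I=1+\dist(0,I),\qquad \ell(I)=\frac{|I|}{d_I},\qquad w(I)=\frac{m(I)|I|}{d_I^2}.$$
Both $\ell$ and $w$ increase with $I$, and $\sum w(I')\le w(I)$ for disjoint $I'\subset I$.

A family of disjoint intervals is \emph{$m$-short} if $\sum w(I)<\infty$, and \emph{$m$-long} otherwise. For $dm=dx$ these are the usual notions, based on $\sum\ell(I)^2$, and we say simply short and long. An \emph{$m$-short partition} is an $m$-short sequence $\{I_n\}$ that covers $\R$ up to a bounded set and has $m(I_n)\to\infty$.

An interval is \emph{admissible} if $\ell(I)\le1$ and $w(I)\ell(I)\le1$. This property passes to subintervals. For $dm=dx$ it means $|I|\le d_I$. A family of disjoint admissible intervals with $m(I)\le C+\log d_I$ is always $m$-short.

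We call $m$ \emph{regular} if the following two conditions hold.

\smallskip
\no(D) For some $K_0$, each half of every admissible interval carries at least $1/K_0$ of its mass.

\smallskip
\no(P) The interior Beurling--Malliavin density
$$D_*(m)=\inf\{\,c\ |\ \text{there is a long family with }m(I)\le c|I|\,\}$$
is positive.

\begin{example}
A measure $\omega\,dx$ is regular if $\omega\asymp(1+|x|)^{\kappa_\pm}$ on $\R_\pm$ with $\kappa_\pm\ge0$, if $\omega\asymp\exp|x|^\beta$ with $\beta>0$, or if $\omega\asymp\exp e^{|x|}$. So is any doubling measure, singular or not, with $\inf_x m([x,x+1])>0$.
\end{example}

\no\textbf{Main definition.} Let $a>0$ and $M>1$. An interval $I$ is \emph{$(a,M)$-thick} if
\begin{equation}\label{thick}
\sup_I|P|\le M^{a\,m(I)}\|P\|_I\qquad\text{for all polynomials $P$ with }\deg P<a\,m(I).
\end{equation}
Otherwise it is \emph{$(a,M)$-thin}.

\medskip
It suffices to test polynomials with real zeros. Indeed, let $|P|$ attain its maximum over $\bar I$ at $x_1$. Replacing each factor $(x-\zeta)/(x_1-\zeta)$ of $P/P(x_1)$ by its real part keeps the maximum and does not increase $|P|$ on $\R$.

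The following elementary facts will be used constantly. Fix $0<c_0<D_*(m)$, and let $\D$ be the set of half-open dyadic intervals $J$ such that $100J$ is admissible.

\begin{lem}\label{basic}
Let $m$ be regular.

\no{\rm(a)} There is $\alpha\in(0,1)$ such that for admissible $I$, intervals $I'\subset I$, $z\in\C$ and $0<r\le|I|$,
$$\Big(\frac{|I'|}{|I|}\Big)^{1/\alpha}\lesssim\frac{m(I')}{m(I)}\lesssim\Big(\frac{|I'|}{|I|}\Big)^{\alpha},\qquad \int_I\log^+\frac r{|z-t|}\,dm(t)\lesssim\Big(\frac r{|I|}\Big)^\alpha m(I).$$

\no{\rm(b)} For each $L\ge1$ there is $c_L\in(0,\frac1{2L}]$ such that $LI$ is admissible, and $w(LI)\le C_Lw(I)$, whenever $\ell(I)\le c_L$ and $w(I)\ell(I)\le c_L$.

\no{\rm(c)} Disjoint intervals outside $[-R,R]$ with $m(I)\le c_0|I|$ satisfy $\sum\ell(I)^2\le\e(R)$, where $\e(R)\to0$ as $R\to\infty$. In particular, if $d_I\to\infty$ and $w(I)\to0$, then $\ell(I)\to0$.

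\no{\rm(d)} The maximal elements $J$ of $\D$ far from the origin satisfy $w(J)\gtrsim1$.
\end{lem}

\begin{proof}
(a) Each bisection multiplies the mass by a factor in $[1/K_0,1-1/K_0]$. This gives the first estimate, and the second follows by integration.

(b) We have $\ell(LI)\le1$. If $LI$ is not admissible, then some $L'I$ with $1\le L'<L$ is admissible and has $w\ell=1$. For small $c_L$ this contradicts (a).

(c) Otherwise finite families lying farther and farther out could be joined into a long one. For the last assertion, note that $c_0\ell(I)^2\le w(I)$ if $m(I)>c_0|I|$.

(d) By (b) for the parent of $J$ and by (a), either $w(J)\ell(J)\gtrsim1$ or $\ell(J)\gtrsim1$. In the second case $m(J)>c_0|J|$ by (c).
\end{proof}

By (a) the potentials $U_I$ are continuous, and the number $M_0$ defined by
$$\log M_0=\sup_{I\text{ admissible}}\frac{\osc_IU_I}{m(I)}$$
is finite. For Lebesgue measure $M_0=2$.

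\section{The main theorem}\label{proof}

\begin{thm}\label{main}
Let $m$ be regular and $M>M_0$. In both settings {\rm(W)} and {\rm(L)},
\begin{align*}
G&=\sup\{\,a\ |\ \text{there is an $m$-short partition into $(a,M)$-thick intervals}\,\}\\
&=\inf\{\,a\ |\ \text{there is an $m$-long family of admissible $(a,M)$-thin intervals}\,\}.
\end{align*}
\end{thm}

We first fix some notation. By $\PP[\cdot]$ we denote the Poisson integral in $\C_\pm$, and $K\mu(z)=\int(t-z)^{-1}d\mu(t)$. For a positive measure $\tau$ put
$$\|\tau\|_\Pi=\int\frac{d\tau(t)}{(1+|t|)^2},\qquad h_\tau(I)=\int\frac{|I|\,d\tau(t)}{|I|^2+(t-x_I)^2},$$
and call $I$ \emph{$\tau$-heavy} if $h_\tau(I)\ge m(I)$.

Given $b>0$, cut $\R$ into closed \emph{cells} $\Delta$ of mass $1/b$, with barycenters $t_\Delta$. Three lemmas from section \ref{tech} will be needed. Lemma \ref{cells} provides a function $S\in\B_b$ with zeros $t_\Delta$. Lemma \ref{heavy} says that heavy intervals are few. Lemma \ref{nodes} finds interpolation nodes in a thick interval.

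If $f\in\B_b$, then $\log|F|$ is subharmonic and bounded above in $\C_\pm$. Hence $\log|F|\le\PP[\log|F|]$ there.

\medskip
\no\textbf{Proof.}

\medskip
\no I) \emph{If $a<G$, then every family of disjoint admissible $(a,M)$-thin intervals is $m$-short.}

\smallskip
For any $b>0$ and $\mu\ne0$ there is $f\in\B_b$ with $F\mu\ne0$: take $S$, divided by $z-t_\Delta$ if $\mu$ has an atom at some $t_\Delta$. If $\mu$ annihilates $\B_{b'}$ and $f\in\B_{b'-b}$, then $F\mu$ annihilates $\B_b$. So $\B_b$ has a non-zero annihilator $\mu\in\MM$ for every $b<G$.

\begin{claim}\label{c1}
After replacing $\mu$ by $\bar\mu$ if necessary, there is a function $k\ge0$ with $\|k\,dx\|_\Pi<\infty$ such that
$$|F(z)|\le Ce^{\PP[k](z)}\int\frac{|F(t)|\,d|\mu|(t)}{|t-z|},\qquad f\in\B_b,\ z\in\C_+.$$
\end{claim}

\begin{proofclaim}
Take $f_0\in\B_b$ with $|F_0|\le1$ and $F_0\mu\ne0$. As a function of $t$, the quotient $(f(z)f_0(t)-f_0(z)f(t))/(t-z)$ belongs to $\B_b$. Therefore
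\begin{equation}\label{ident}
f\,K(F_0\mu)=f_0\,K(F\mu).
\end{equation}
By symmetry we may assume that $K(F_0\mu)\not\equiv0$ in $\C_+$. This function is of bounded type, so $k=\log^-|K(F_0\mu)|$ is Poisson-summable. Almost everywhere on $\R$ we have $\log|F|\le k+\log|K(F\mu)|$.

For a finite measure $\nu\ge0$ the function $\phi=(-iK\nu)^{1/2}$ satisfies $|\phi|\le\sqrt2\,\Re\phi$ in $\C_+$, so $\PP[|\phi|]\le\sqrt2|\phi|$. Split $F\mu$ into four positive parts and apply Jensen's inequality:
$$\PP[\log|K(F\mu)|](z)\le2\log\PP[|K(F\mu)|^{1/2}](z)\le C+\log\int\frac{|F|\,d|\mu|}{|t-z|}.$$
\end{proofclaim}

\begin{claim}\label{c2}
There are $b\in(a,G)$ and $\eta,c_1>0$ such that every admissible $I$ of large mass has a union of cells $I'\subset(1-\eta)I$ with
$$b\,m(I')\ge(a+c_1)m(I)+1,\qquad b\osc_IU_{I'}\le(a\log M-c_1)m(I).$$
\end{claim}

\begin{proofclaim}
Choose $b\in(a,G)$ with $b\log M_0<a\log M$. Let $I'$ be the union of the cells meeting $(1-2\eta)I$. By lemma \ref{basic}(a), $I'\subset(1-\eta)I$ when $m(I)$ is large. Moreover $m(I\setminus I')\lesssim\eta^\alpha m(I)$ and $\osc_IU_{I\setminus I'}\lesssim\eta^\alpha\log(1/\eta)\,m(I)$. Now take $\eta$ small.
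\end{proofclaim}

Fix this $b$ and the corresponding $\mu$ and $k$. Let $I$ be an admissible thin interval of large mass, and let $P$ be a polynomial with real zeros that violates \eqref{thick}. The function
$$q=\log|P|-bU_{I'}$$
is subharmonic off $I'$ and tends to $-\infty$ at infinity. So it attains its maximum $q_0$ over $\C$ at a point $x_0\in I'$. By thinness and claim \ref{c2},
\begin{equation}\label{in}
\|e^q\|_I\le M^{-a\,m(I)}e^{q_0+b\osc_IU_{I'}}\le e^{q_0-c_1m(I)}.
\end{equation}
Let $\mathfrak g$ be the Green function of the complement of $(1-\eta)I$ with pole at infinity. The maximum principle gives $q\le q_0-(1+c_1m(I))\mathfrak g$. Hence, for some $c_2\in(0,c_1]$,
\begin{equation}\label{out}
e^{q(t)}\lesssim e^{q_0-c_2m(I)}\frac{|I|}{|I|+|t-x_I|},\qquad t\in\R\setminus I.
\end{equation}

Put $z_0=x_0+i\delta|I|$. We have $|P(z_0)|\ge|P(x_0)|$, and by lemma \ref{basic}(a)
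$$U_{I'}(z_0)-U_{I'}(x_0)\lesssim\delta^\alpha m(I).$$
So we can fix $\delta>0$, independent of $I$, such that $q(z_0)\ge q_0-c_2m(I)/2$. Consider
$$f=P\,S\Big/\prod_{\Delta\subset I'}(z-t_\Delta).$$
By lemma \ref{cells}, $|F|\lesssim e^q$ everywhere and $|F(z_0)|\gtrsim e^{q(z_0)}$. In particular $f\in\B_b$.

In setting (W) let $\tau=k\,dx+W|\mu|$. In setting (L) write $\mu=g\sigma$ with $\|g\|_{p'}\le1$, and let $\tau=(1+k)dx+|\mu|+\sigma+|g|^{p'}\sigma$, omitting the last term if $p=1$. In both cases $\|\tau\|_\Pi<\infty$ and $\int_Ie^q\,d|\mu|\le\|e^q\|_I\,\tau(I)$. Claim \ref{c1} at $z_0$, together with \eqref{in} and \eqref{out}, gives
$$e^{c_2m(I)/2}\le C\,h_\tau(I)\,e^{Ch_\tau(I)}.$$
Thus $h_\tau(I)\gtrsim m(I)$.

Choose a dyadic $I_0$ with $100I_0\subset I$ and $|I_0|\ge|I|/400$. Then $I_0\in\D$, $w(I_0)\asymp w(I)$, and $I_0$ is $C\tau$-heavy with $C$ independent of $I$. By lemma \ref{heavy}, disjoint thin intervals of large mass form an $m$-short family. Those of bounded mass do so automatically.

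\medskip
\no II) \emph{If there is an $m$-short partition $\{I_n\}$ into $(a,M)$-thick intervals, for any $M>1$, then $G\ge a$.}

\smallskip
Fix $b<a$. For $f\in\B_b$ write $u=\log|F|$. In this part the constants $c,C$ depend only on $m$, $a$, $b$ and $p$, unless they carry a subscript.

\begin{claim}\label{c3}
For every small $\gamma>0$ there are $\rho>0$ and $m_0$ with the following property. Suppose that $J\in\D$, that $20J$ is covered by the partition, and that each $I_n$ meeting $20J$ satisfies
\begin{equation}\label{fine}
|I_n|\le\rho^2|J|,\qquad m(I_n)\ge m_0,\qquad\|F\|_{I_n}\le e^{\gamma m(J)}.
\end{equation}
Then for $x_0\in10J$ and $|J|\le r\le2|J|$,
$$u(x_0)\le C\gamma\,m(J)+\mean_{|z-x_0|=r}\Big(u-c\gamma\log\tfrac1\gamma\cdot m(J)\Big)^+.$$
\end{claim}

\begin{proofclaim}
Make an affine change of variable so that $x_0=0$ and $r=1$. Let $U_*$ be the potential of $m|_{[-1,1]}$, and put $E=\gamma m(J)$.

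\emph{The comparison measure.} Choose $s$ with $m([-s,s])=\gamma\,m([-1,1])$, so that $s\lesssim\gamma^\alpha$. Let
$$\nu_1=\tfrac{a-b}2\,m|_{[-s,s]},\qquad\nu=b\,m|_{[-1,1]}+\nu_1.$$
Their potentials are $V_1$ and $V=bU_*+V_1$. The mass $\kappa$ of $\nu_1$ is comparable to $E$. By lemma \ref{basic}(a), $V_1\ge v:=\kappa(\log s-C)$ everywhere. Also $V_1(0)\le\kappa\log s$, and $V_1\ge-\kappa\log2$ on the unit circle. Hence
\begin{equation}\label{slack}
V_1(0)-v\le CE,\qquad V_1-v\ge cE\log\tfrac1\gamma\quad\text{on }|z|=1.
\end{equation}

\emph{The nodes.} For each $I_n\subset[-1,1]$ take the $N_n=\lceil a\,m(I_n)\rceil$ points given by lemma \ref{nodes}, and keep $\lfloor\nu(I_n)\rfloor$ of them, excluding the first and the last. This is possible if $m_0$ is large. Let $\L$ be the set of retained points, $Q=\prod_\L(z-\lambda)$ and $Q_\lambda=Q/(z-\lambda)$. We show that, for small $\rho$ and then large $m_0$,
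\begin{equation}\label{Q}
\begin{gathered}
\log|Q(z)|,\ \log|Q_\lambda(z)|\le V(z)+E\quad(|z|\le1),\\
\log|Q_\lambda(\lambda)|\ge V(\lambda)-E,\qquad\sum_{\lambda\in\L}|F(\lambda)|\le e^{2E}.
\end{gathered}
\end{equation}
The last bound follows from lemma \ref{nodes}, since $N_n\lesssim\rho^{2\alpha}m(J)$ and $\#\L\lesssim m(J)$.

For the others put $k_\rho(z)=\log\max(|z|,\rho)$. This function is $\rho^{-1}$-Lipschitz, and $|k_\rho|\le\log(1/\rho)$ for $|z|\le2$. There are $O(m(J)/m_0)$ intervals $I_n$ in $[-1,1]$, each of length at most $\rho^2$. The part of $[-1,1]$ that they leave uncovered has mass $O(\rho^{2\alpha}m(J))$. So for $|z|\le1$,
$$\Big|\sum_{\L}k_\rho(z-\lambda)-\int k_\rho(z-t)\,d\nu(t)\Big|\le Cm(J)\Big(\rho+\big(\rho^{2\alpha}+m_0^{-1}\big)\log\frac1\rho\Big).$$
By lemma \ref{basic}(a), the integral differs from $V(z)$ by $O(\rho^\alpha m(J))$. Since $\log|z|\le k_\rho(z)$, the upper bounds follow.

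For the lower bound at $x\in\L$ it remains to estimate $\sum_{\lambda\ne x}\log^+(\rho/|x-\lambda|)$. Only the $I_n$ with $\dist(x,I_n)<\rho$ contribute. By \eqref{sub} below, each contributes at most
$$N_n\log4M+N_n\log\frac{2\rho}{|I_n|+\dist(x,I_n)}\le C_M\int_{I_n}\Big(1+\log\frac{2\rho}{|x-t|}\Big)dm(t).$$
The total is at most $C_M\rho^\alpha m(J)$. This proves \eqref{Q}.

\emph{Interpolation.} Since $U-U_*$ is harmonic in the unit disk, there is an analytic function $\Phi$ in the disk with
$$|\Phi|=|f|e^{-b(U-U_*)}=e^{u+V-V_1}.$$
Let $L=\sum_\L\Phi(\lambda)Q_\lambda/Q_\lambda(\lambda)$ be its Lagrange polynomial. By \eqref{Q}, $|L|\le e^{V-v+4E}$ in the closed disk. Hence
$$\log|\Phi-L|\le\log2+V-v+4E+(u-V_1+v)^+.$$
The function $(\Phi-L)/Q$ is analytic in the disk, and both $V$ and $\log|Q|$ have mean zero on the unit circle. By the sub-mean value inequality and \eqref{Q},
$$\log|\Phi(0)-L(0)|\le\log2+V(0)-v+5E+\mean_{|z|=1}(u-V_1+v)^+.$$
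Adding the bound for $|L(0)|$, we obtain
$$u(0)\le V_1(0)-v+5E+\log3+\mean_{|z|=1}(u-V_1+v)^+.$$
It remains to use \eqref{slack}; note that $E\ge1$ when $m_0$ is large.
\end{proofclaim}

From now on $\epsilon=\gamma\sqrt{\log(1/\gamma)}$.

\begin{claim}\label{c4}
Let $\gamma$ be small, and let $J$ be as in claim \ref{c3}. If $h_{u^+dx}(J)\le\epsilon\,m(J)$, then $u\le C\gamma\,m(J)$ on $J$.
\end{claim}

\begin{proofclaim}
Since $u^+\le\PP[u^+]$, Fubini's theorem shows that the area mean of $u^+$ over $|z-x_J|\le7|J|$ is at most $C\epsilon\,m(J)$. So for each $x_0\in10J$ there is $r\in[|J|,2|J|]$ for which the mean of $u^+$ over $|z-x_0|=r$ is at most $C\epsilon\,m(J)$. Claim \ref{c3} then gives $u\le C\epsilon\,m(J)$ on $10J$.

Using $u\le\PP[u^+]$ once more, we get $u\le C\epsilon\,m(J)$ in the disk $|z-x_J|\le2|J|$. Now apply claim \ref{c3} again, with $x_0\in J$ and $r=|J|$. For small $\gamma$ we have $C\epsilon\le c\gamma\log(1/\gamma)$, so the mean vanishes.
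\end{proofclaim}

\begin{claim}\label{c5}
There are $j\in\mathbb N$ and $C_*$ such that $|f(i)|\le C_*\|F\|$ for all $f\in\B_b$ divisible by $z^j$.
\end{claim}

\begin{proofclaim}
We choose a small $\gamma$, then a small $\delta>0$, then a large $R$, and finally a large $j$, all independent of $f$. Put $A(f)=\|u^+dx\|_\Pi$. Since $u(i)\lesssim A(f)$, it is enough to show that $\|F\|\le\delta$ implies $A(f)<\delta$. Suppose not. Multiplying $f$ by a constant in $(0,1]$, we may assume that $\|F\|\le\delta$ and $A(f)=\delta$.

The area mean inequality for $\log|f|$, together with $u\le\PP[u^+]$, bounds $|f|$ in $|z|\le2R$ by a constant $C_R$. By Schwarz's lemma, $u\le0$ on $[-R,R]$ if $j$ is large.

Let $\tau=\epsilon^{-1}(u^+dx+|F|^p\sigma)$, with the second term omitted in setting (W). Then $\|\tau\|_\Pi\le2\delta/\epsilon$. Call $I\in\D$ \emph{stopping} if it is $\tau$-heavy, or if $20I$ meets some $I_n$ with $|I_n|>\rho^2|I|$. Let $\F$ be the family of maximal stopping intervals that meet $\{|x|>R\}$. They are disjoint and cover this set.

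If $I\in\D$ meets $\{|x|>R\}$, then $100I$ lies in $\{|x|>R/3\}$. The stopping intervals of the second kind associated with $I_n$ lie in $30\rho^{-2}I_n$. By lemma \ref{basic}(b),(c), the sum of $w(I)$ over such members of $\F$ is at most $C_\rho$ times a tail of $\sum w(I_n)$. Lemma \ref{heavy} handles the heavy members, provided $\delta/\epsilon$ is small. Thus
\begin{equation}\label{stop}
\sum_{I\in\F}w(I)\le C\delta/\epsilon+o(1),\qquad R\to\infty,
\end{equation}
uniformly in $f$.

By lemma \ref{basic}(d), we may assume that no $I\in\F$ is maximal in $\D$. Then its parent $J$ belongs to $\D$ and is not stopping. For large $R$ the first two conditions in \eqref{fine} hold. The third is trivial in setting (W). In setting (L), for $I_n$ meeting $20J$ we have
$$\int_{I_n}|F|^pd\sigma\lesssim|J|h_\tau(J)\le|J|m(J),\qquad|I_n|\gtrsim|J|\,m(J)^{-1/\alpha}.$$
So $\|F\|_{I_n}$ is at most a fixed power of $m(J)$, and the third condition holds for large $R$.

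Claim \ref{c4} now gives $u\le C\gamma\,m(I)$ on each $I\in\F$. By \eqref{stop},
$$\delta=A(f)\le C\gamma\sum_{I\in\F}w(I)\le\frac{C\delta}{\sqrt{\log(1/\gamma)}}+o(1).$$
This is impossible for small $\gamma$ and large $R$.
\end{proofclaim}

By the Hahn--Banach theorem there is $\mu_0\in\MM$ with $f(i)=\int F\,d\mu_0$ for all $f\in\B_b$ such that $z^j$ divides $f$ and $F$ vanishes at infinity. (In setting (W) extend the functional to $C_0(\R)$; lower semicontinuity of $W$ gives $\int W\,d|\mu_0|\le C_*$.)

Let $b'<b$. Divide the function of lemma \ref{cells} for $\B_{b-b'}$ by $j+2$ of its linear factors, and call the result $S_1$. The measure
$$\mu=(x-i)x^jS_1e^{-(b-b')U}\mu_0$$
belongs to $\MM$ and annihilates $\B_{b'}$. It is non-zero, since $\int(x-i)^{-1}F\,d\mu=i^jS_1(i)f(i)$ for all $f\in\B_{b'}$. So $G\ge b'$, and $b'<a$ is arbitrary.

\medskip
\no III) \emph{If every family of disjoint admissible $(a,M)$-thin intervals is $m$-short, then there is an $m$-short partition into $(a,M)$-thick intervals.}

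\smallskip
Consider the maximal intervals among those $J\in\D$ that are thin or have $m(J)\le\log d_J$. They cover a neighborhood of infinity and form an $m$-short family. By lemma \ref{basic}(d), those far from the origin have parents in $\D$. These parents are thick, and their mass exceeds $\log d$. The maximal ones among the parents form the required partition.

\medskip
For $a<G$, parts I and III show that there is a thick partition and no $m$-long thin family. For $a>G$, parts II and III show the opposite. Both formulas follow. \hfill$\Box$

\section{Technical lemmas}\label{tech}

\begin{lem}\label{cells}
Let $m$ be regular, or doubling on all of $\R$. Put $e_\Delta(z)=\log|z-t_\Delta|-bU_\Delta(z)$. There is an entire function $S$ with
$$\log|S|=bU+\sum_\Delta e_\Delta.$$
Uniformly in $z\in\C$, the sum $\sum e_\Delta^+(z)$ is bounded, and so is the sum of $|e_\Delta(z)|$ over the cells whose interior does not contain $\Re z$. In particular $S\in\B_b$.
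\end{lem}

\begin{proof}
First, $\sum\ell(\Delta)^2<\infty$. For regular $m$ this holds because each cell either has bounded length or satisfies $m(\Delta)\le c_0|\Delta|$. For doubling $m$ it holds because $\ell(\Delta)\lesssim d_\Delta^{-\alpha^2}$. So all but finitely many cells are admissible, and the exceptional ones only affect the constants.

If $|z-t_\Delta|\ge2|\Delta|$, Taylor's formula gives $|e_\Delta(z)|\lesssim|\Delta|^2/|z-t_\Delta|^2$. If $|z-t_\Delta|\le2|\Delta|$, lemma \ref{basic}(a) gives
$$bU_\Delta(z)=\log|\Delta|+O(1),\qquad\dist(t_\Delta,\partial\Delta)\gtrsim|\Delta|.$$
In this case $e_\Delta(z)\le C$, and $e_\Delta(z)\ge-C$ unless $\Re z$ is interior to $\Delta$. It is therefore enough to prove that
\begin{equation}\label{cellsum}
\sup_{x\in\R}\sum_\Delta\frac{|\Delta|^2}{|\Delta|^2+(x-t_\Delta)^2}<\infty.
\end{equation}
Indeed, $bU+\sum e_\Delta$ is then harmonic except for simple logarithmic singularities at the points $t_\Delta$, so it has the form $\log|S|$.

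We may take $|x|$ large. Let $B_r=[x-r,x+r]$. The cells not contained in $B_{|x|/10}$ contribute $O(\sum\ell(\Delta)^2)$. Let $r_0$ be the length of a cell containing $x$. By lemma \ref{basic}(b), $B_{r_0}$ contains $O(1)$ cells. For $r=2^ir_0\le|x|/5$, the cells contained in $B_r$ but not in $B_{r/2}$ contribute $O(\max_{\Delta\subset B_r}|\Delta|/r)$.

Given $\Delta\subset B_r$, take a maximal admissible $T$ with $\Delta\subset T\subset B_r$. Then $|\Delta|/r\lesssim m(T)^{-\alpha}$. If $T=B_r$, then $m(T)\gtrsim(r/r_0)^\alpha$. Otherwise $w(T)\ell(T)=1$, so $m(T)\gtrsim(|x|/r)^2$. Summing over $i$ proves \eqref{cellsum}.
\end{proof}

\begin{lem}\label{heavy}
Let $m$ be regular. There are $\delta_0,C>0$ such that, if $\|\tau\|_\Pi\le\delta_0$, then disjoint $\tau$-heavy intervals from $\D$ lying outside $[-R,R]$ satisfy
$$\sum w(I)\le C\|\tau\|_\Pi+c_0\e(R).$$
If only $\|\tau\|_\Pi<\infty$, then disjoint $\tau$-heavy intervals from $\D$ form an $m$-short family.
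\end{lem}

\begin{proof}
Put $\tau'=(1+|t|)^{-2}\tau$ and $A=\|\tau\|_\Pi$. We begin with a weak-type estimate for $q(J)=\tau'(3J)/w(J)$:
\begin{equation}\label{weak}
\sum_{J\in\D,\ q(J)\ge s}w(J)\lesssim A/s,\qquad s>0.
\end{equation}
For such $J$, one of the three dyadic intervals $J'$ composing $3J$ has $\tau'(J')\gtrsim s\,w(J')$, and $w(J')\asymp w(J)$. The sum of $w$ over all dyadic subintervals of $J'$ is at most $2w(J')$. Passing to the maximal $J'$, which are disjoint, we get \eqref{weak}.

The intervals with $m(I)\le c_0|I|$ contribute at most $c_0\e(R)$. Let $I$ be one of the others. Since $h_\tau(I)\lesssim Ad_I^2/|I|$, we have $c_0\ell(I)^2\le w(I)\lesssim A$. So $\ell(I)\le c_{100}$ if $\delta_0$ is small.

Let $I=I^0\subset\dots\subset I^n$ be the dyadic ancestors of $I$ with $\ell\le c_{100}$. Then $|I^n|\asymp d_I$, and
$$\frac{m(I)}{|I|}\le\frac{h_\tau(I)}{|I|}\le CA+C\sum_{k=0}^n\frac{\tau(3I^k)}{|I^k|^2}.$$
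For small $\delta_0$ the term $CA$ is at most $c_0/2$ and can be absorbed on the left. So for some $k$ and $J=I^k$ we have $m(I)/|I|\lesssim2^{k/2}\tau(3J)/|J|^2$, that is,
\begin{equation}\label{attach}
w(I)\lesssim2^{-3k/2}\tau'(3J).
\end{equation}
We attach $I$ to this pair $(J,k)$. At most $2^k$ intervals are attached to a given pair, so their total weight is $O(2^{-k/2}\tau'(3J))$.

Let $T$ be the largest interval in $\D$ with $I\subset T\subset J$. By (D), $w(I)\gtrsim(2K_0)^{-k}w(T)$. Hence \eqref{attach} gives
\begin{equation}\label{low}
\tau'(3J)\gtrsim(2K_0)^{-k}w(T).
\end{equation}

Suppose first that $T\ne J$. Lemma \ref{basic}(b), applied to the parent of $T$, gives $w(T)\ell(J)\gtrsim1$. So $\ell(J)\gtrsim(2K_0)^{-k}$ by \eqref{low}. For fixed $k$, a point lies in $3J$ for only $O(k+1)$ such $J$. These pairs therefore carry total weight $O(A\sum_k(k+1)2^{-k/2})=O(A)$.

Now let $T=J$. The intervals attached to some $J$ with $q(J)\ge1$ have total weight at most $\sum_{q(J)\ge1}w(J)\lesssim A$. For the remaining pairs, \eqref{low} gives $(2K_0)^{-k}\lesssim q(J)<1$. By \eqref{weak}, the sum of $\tau'(3J)$ over $s\le q(J)<2s$ is $O(A)$, and for fixed $k$ only $O(k+1)$ dyadic values of $s$ occur. The total is again $O(A)$. This proves the first statement.

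For the second, write $\tau=\tau_1+\tau_2$ with $\tau_1$ compactly supported and $\|2\tau_2\|_\Pi\le\delta_0$. Far from the origin $h_{\tau_1}(I)\le1/2$ for $I\in\D$. So a $\tau$-heavy interval there either has $m(I)\le1$ or is $2\tau_2$-heavy.
\end{proof}

\begin{lem}\label{nodes}
Let $I$ be $(a,M)$-thick and $N=\lceil a\,m(I)\rceil\ge2$. Let $F$ be continuous with $\|F\|_I\le B$, where $B>0$. Then there are $\lambda_1<\dots<\lambda_N$ in $\bar I$ such that, for every $i$,
\begin{equation}\label{lagr}
|F(\lambda_i)|\le2M^NB,\qquad\prod_{j\ne i}\frac{|\lambda_i-\lambda_j|}{|I|}\ge(4M)^{-N}.
\end{equation}
If $\L\subset\{\lambda_2,\dots,\lambda_{N-1}\}$, and $x$ is a point of $\L$ or a real point not interior to $I$, then
\begin{equation}\label{sub}
\prod_{\lambda\in\L\setminus\{x\}}\frac{|x-\lambda|}{|I|+\dist(x,I)}\ge(4M)^{-N}.
\end{equation}
\end{lem}

\begin{proof}
Let $Y=\{x\in\bar I:|F(x)|\le2M^NB\}$. On $I$ we have
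$$|P|\le\max_Y|P|+\frac{|F|}{2M^NB}\sup_I|P|.$$
Taking $\|\cdot\|_I$ and using \eqref{thick}, we get $\sup_I|P|\le2M^N\max_Y|P|$ whenever $\deg P<N$. In particular $Y$ has at least $N$ points.

Let the $\lambda_i$ be Fekete points of $Y$. Then $P_i=\prod_{j\ne i}(x-\lambda_j)$ attains its maximal modulus over $Y$ at $\lambda_i$. By Chebyshev's inequality $\sup_I|P_i|\ge2(|I|/4)^{N-1}$, and \eqref{lagr} follows.

Each factor in \eqref{lagr} is at most $1$, which gives \eqref{sub} for $x\in\L$. If $x$ lies to the left of $I$, each factor in \eqref{sub} is at least $(\lambda-\lambda_1)/|I|$. The case of $x$ to the right is symmetric.
\end{proof}

\section{Metric versions of the formula and the energy condition}\label{metric}

For a finite set $\L\subset I$ put
$$e(\L,I)=\sum_{\lambda\ne\lambda'}\log\frac{|I|}{|\lambda-\lambda'|}.$$
The $N$-th diameter of a set $Y$ is
$$\delta_N(Y)=\sup_{\lambda_1,\dots,\lambda_N\in Y}\prod_{i\ne j}|\lambda_i-\lambda_j|^{1/N(N-1)}.$$

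\begin{cor}\label{cor1}
Let $0<c<1/(4M_0)$ and $N=\lceil a\,m(I)\rceil$. Theorem \ref{main} remains true if thickness is redefined in either of the following ways.

\no{\rm(i)} In either setting: $\|P\|_I\ge(c|I|)^{N-1}$ for every monic $P$ of degree $N-1$.

\no{\rm(ii)} For a closed set $X$: $\delta_N(X\cap I)\ge c|I|$.

\no In setting {\rm(L)}, $G$ does not depend on $p$.
\end{cor}

\begin{proof}
Intervals of bounded mass play no role. Choose $M>M_0$ with $c<1/(4M)$. An $(a,M)$-thick interval of large mass satisfies (i) by Chebyshev's inequality, and (ii) by the Fekete point argument of lemma \ref{nodes}. Since theorem \ref{main} holds for all large $M$, it remains to show that each of (i), (ii) implies $(a',M')$-thickness for $a'<a$, with $M'$ independent of $I$.

Assume (i), and rescale $I$ to $[0,1]$. Write a polynomial with real zeros and degree less than $N$ as $P_1P_2$, where $P_1$ is monic and collects the zeros in $[-1,2]$. Then $|P_2|$ varies on $I$ by a factor of at most $2^N$, and $\sup_I|P_1|\le2^N$. Also $\|P_1\|_I\ge\|x^{N-1-\deg P_1}P_1\|_I\ge c^N$. This gives \eqref{thick} with a uniform constant.

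Assume (ii). Then $X\cap I$ contains a set $\L$ of $N$ points with $e(\L,I)\le CN^2$. For all but $\eta N$ of its points $\lambda$,
$$\sum_{\lambda'\ne\lambda}\log\frac{|I|}{|\lambda-\lambda'|}\le CN/\eta.$$
Lagrange interpolation at these points gives
\begin{equation}\label{interp}
\sup_I|P|\le Ne^{CN/\eta}\sup_{X\cap I}|P|,\qquad\deg P<(1-\eta)N.
\end{equation}

The last statement follows from $\|P\|_{I,1}\le\|P\|_{I,p}\le\|P\|_{I,1}^{1/p}\sup_I|P|^{1-1/p}$, where the second index denotes the exponent.
\end{proof}

For $p=2$ the extremal $P$ in (i) is the monic orthogonal polynomial of $\sigma|_I$. So the type of $\sigma$ is determined by the norms of these polynomials. For $dm=dx$, independence of $p$ is due to Poltoratski \cite{P2}.

We now check that theorem \ref{main} contains the main theorem of \cite{P1}. Recall that $C_X$ is the supremum of those $a$ for which there are a short partition $\{I_n\}$ of $\R$ and sets $\L_n\subset X\cap I_n$ with
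$$\#\L_n\ge a|I_n|,\qquad\sum_n\frac{\#\L_n\log|I_n|+e(\L_n,I_n)}{d_{I_n}^2}<\infty.$$

\begin{cor}
$\GG_X=2\pi C_X$. Moreover, $C_X$ does not change if one requires $e(\L_n,I_n)=O(|I_n|^2)$.
\end{cor}

\begin{proof}
If $a<G_X(dx)$, corollary \ref{cor1}(ii) gives sets $\L_n$ of $\lceil a|I_n|\rceil$ points with $e(\L_n,I_n)=O(|I_n|^2)$. The bounded part of the line is absorbed by merging finitely many intervals, at an arbitrarily small cost in density. Hence $C_X\ge G_X(dx)$.

Conversely, let $\L_n$ be as in the definition of $C_X$. We may assume that $\#\L_n=\lceil a|I_n|\rceil$. Put $e_n=e(\L_n,I_n)$ and fix $\eta>0$. Call an admissible $J$ exceptional if the $I_n$ contained in $J$ cover less than $(1-\eta)|J|$, or if $\sum_{I_n\subset J}e_n>|J|^2$. In the first case $|I_n\cap J|\ge\eta|J|/2$ for some $n$. So disjoint exceptional intervals form a short family, by the convergence of $\sum\ell(I_n)^2$ and $\sum e_n/d_{I_n}^2$.

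Let $J$ be non-exceptional and far from the origin. Remove the first and last point from each $\L_n$ with $I_n\subset J$, and let $\L$ be the union of what remains. Then $(1-2\eta)a|J|\le\#\L\lesssim|J|$. Denote by $\pi(r)$ and $\pi_n(r)$ the numbers of ordered pairs of distinct points at distance less than $r$ in $\L$ and in $\L_n$.

There are $O(r|J|)$ such pairs in $\L$ involving an interval with $|I_n|\le r$. Any other pair lies in one interval, or in two intervals $I_n,I_k$ that are consecutive among those longer than $r$. Suppose that $x$ points of $\L\cap I_n$ and $y$ points of $\L\cap I_k$ are at distance less than $r$ from the facing endpoints. Thanks to the removed points, $x^2\le\pi_n(r)$ and $y^2\le\pi_k(r)$. So $2xy\le\pi_n(r)+\pi_k(r)$, and
$$\pi(r)\le Cr|J|+3\sum_{I_n\subset J,\ |I_n|>r}\pi_n(r).$$
Integrating against $dr/r$ over $(0,|J|)$ gives $e(\L,J)\lesssim|J|^2$. As in \eqref{interp}, $J$ is $((1-3\eta)a,M)$-thick with $M$ independent of $J$. By theorem \ref{main}, $G_X(dx)\ge(1-3\eta)a$.
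\end{proof}

\section{Sharpness}\label{sharp}

We first show that condition (P) describes the exact range of the theorem among doubling measures. In particular the theorem fails for $dm=(1+|x|)^\kappa dx$ with $-1<\kappa<0$.

\begin{thm}\label{converse}
Let $m$ be a doubling measure on $\R$ with $D_*(m)=0$. Then there is a closed set $X$ with $G_X(m)=0$ such that, for every $M\ge6$, one of the two expressions in theorem \ref{main} is infinite.
\end{thm}

\begin{proof}
Put $\lambda(I)=m(I)/|I|$ and $B_k=[2^k,2^{k+1})$. By doubling, $\lambda(\pm B_k)\asymp\lambda(B_{k+1})$. If $\sum\lambda(B_k)<\infty$, then every family of disjoint admissible intervals is $m$-short, and $X=\{0\}$ will do. So assume that the series diverges.

\emph{Choice of the set.} After a reflection if necessary, we find finite families $\F_j$, $j\ge j_0$, of disjoint dyadic intervals in $[R_j,R_{j+1})$, where $R_j\uparrow\infty$, with the following properties. Their members are as long as we wish and have $m(I)>\log d_I$. Furthermore
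$$\sum_{\F_j}\ell(I)^2\asymp1,\qquad w_j:=\sum_{\F_j}w(I)\lesssim j^{-2},$$
and $w_j\gtrsim j^{-2}$ for infinitely many $j$.

If $\liminf\lambda(B_k)=0$, let $\F_j=\{B_{k_j}\}$, where $k_j$ is the first index after $k_{j-1}$ with $\lambda(B_{k_j})\le j^{-2}$. Since the series diverges, $k_j>k_{j-1}+1$ infinitely often, and then $\lambda(B_{k_j})\gtrsim j^{-2}$.

If $\liminf\lambda(B_k)>0$, consider for large $j$ the maximal dyadic subintervals of the blocks $\pm B_k$ with $\lambda\le j^{-2}$. They have $\lambda\asymp j^{-2}$, and they form a long family because $D_*(m)=0$. We may assume that its part in $\R_+$ is long for all $j$. The members with $m(I)\le\log d_I$ form a short family, so $\F_j$ can be selected from the others.

Let $X$ be the complement of the open middle thirds of all chosen intervals. The Remez inequality says that $\sup_I|P|\le(4|I|/|Y|)^{\deg P}\sup_Y|P|$ for measurable $Y\subset I$. So the chosen intervals are $(a,6)$-thick for every $a$. Add to them the maximal dyadic intervals with $m(J)\le\log d_J$ that are disjoint from them; these lie in $X$. The result is an $m$-short partition into thick intervals. Thus the first expression in theorem \ref{main} is infinite.

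\emph{Absence of a gap.} Suppose that a non-zero measure $\mu$ on $X$ annihilates $\B_a$. By \eqref{ident}, $H=K(F\mu)/f$ does not depend on $f\in\B_a$.

For each $z$ there is $f\in\B_a$ with $\sup|F|\lesssim1\lesssim|F(z)|$. To see this, let $\Delta$ be a cell containing $\Re z$, and use lemma \ref{cells} with $b=a$. Take $f=S$ if $|z-t_\Delta|\ge|\Delta|$, and $f=|\Delta|S/(\cdot-t_\Delta)$ otherwise. Hence $H\not\equiv0$ is analytic off $X$, and $|H|e^{aU}\lesssim1/\dist(z,X)$.

It follows that $\psi=C-\log|H|-aU$ is positive and superharmonic in $\{\dist(z,X)>1\}$, with Riesz measure at least $am$. Above the line $\Im z=2$ it dominates the Poisson integral of its values on that line. In particular
$$\beta(x)=\int_x^\infty\psi(t+2i)\,t^{-2}dt<\infty,\qquad x>0.$$

Let $I\in\F_j$, and consider the disk $|z-x_I|\le|I|/7$. On the top quarter of its boundary, $\psi\gtrsim|I|\beta(R_{j+1})$. By the Riesz decomposition in this disk,
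$$\psi(z)\gtrsim m(I)+|I|\beta(R_{j+1}),\qquad|z-x_I|\le|I|/14.$$
Integrating along $\Im z=2$ and summing over $\F_j$, we get
$$\beta(R_j)\ge(1+c)\beta(R_{j+1})+c\,w_j.$$
So $(1+c)^jw_j$ is bounded, which is a contradiction.
\end{proof}

Condition (D) cannot be omitted either.

\begin{example}
Let $X=\R\setminus\bigcup_{k\ge1}(2^k,2^k+1)$ and
$$dm=\Big(1_X+\sum_{k\ge1}k4^k\,1_{[2^k-1/k,\,2^k]}\Big)dx.$$
Then {\rm(P)} holds and $G_X(m)=\infty$, but the second expression in theorem \ref{main} is $0$ for every $M$.
\end{example}

\begin{proof}
For large $k$ the intervals $[2^k-1/k,2^k+1)$ are admissible and have $w\asymp1$. The powers of $x-2^k$ show that they are eventually $(a,M)$-thin, whatever $a$ and $M$.

On the other hand, $n(x)=\int_0^xdm$ takes integer values in the gaps of $X$. Let $\phi$ be the boundary value from $\C_+$ of $(z-\sqrt{z^2-1})^2$. It is $O(x^{-2})$, and it is real for $|x|>1$. For $f\in\B_a$ the function $F\phi e^{i\pi an}$ belongs to $H^1(\C_+)$, so its integral is zero. The same holds with $\bar F$ in place of $F$. Hence the non-zero measure $\Im(\phi e^{i\pi an})\,dx$ annihilates $\B_a$. For integer $a$ it is supported on $X$.
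\end{proof}

Finally we determine the best constant in the classical case. This also justifies \eqref{intro}.

\begin{prop}
For $dm=dx$, the conclusion of theorem \ref{main} holds in all cases if and only if $M\ge2$.
\end{prop}

\begin{proof}
For $M=2$ only claim \ref{c2} needs a new proof. Normalize $I=[-\frac12,\frac12]$. Up to a constant, the potential of $I\setminus(-s,s)$ on $I$ is
$$\phi(x)=\psi(x)-\int_{-s}^s\log|x-t|\,dt,$$
where $\psi(x)=\log2+\sum_\pm(\tfrac12\pm x)\log(\tfrac12\pm x)$. The function $\psi$ increases with $|x|$ from $0$ to $\log2$, and $\psi\ge2x^2$. As $s\to0$, we have $\max_I\phi\le\log2+O(s)$. Considering $|x|\le s^{1/4}$ and $|x|\ge s^{1/4}$ separately, we also get $\min_I\phi\ge\frac s2\log\frac1s-O(s)$.

So $\osc_I\phi<(1-2s)\log2$ for small $s$. Fix such an $s$ with $a/(1-2s)<G$. Take $b$ slightly larger than $a/(1-2s)$, then $\eta$ small. The union $I'$ of the cells meeting $(1-2\eta)I\setminus2sI$ satisfies claim \ref{c2}.

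For $M<2$ take $X=\Z$, so that $G=1$. Let $I=[0,n]$, and let $B$ consist of its $\lceil\beta n\rceil$ central integers. Put $P=\prod_{j\in(\Z\cap I)\setminus B}(x-j)$. For $x\in B$, Stirling's formula gives
$$|P(1/2)/P(x)|\ge e^{-o(n)}\binom nx\Big(\frac\beta{2e}\Big)^{\beta n}.$$
This exceeds $M^n$ if $\beta$ is small and $n$ is large. So every long enough interval with integer endpoints is $(1-\beta/2,M)$-thin, and the second expression in theorem \ref{main} is less than $1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBU} A. Baranov, Yu. Belov, A. Ulanovskii, \emph{Gap theorem for separated sequences without pain}, arXiv:1509.01030.

\bibitem{BW} A. Baranov, H. Woracek, \emph{De Branges' theorem on approximation problems of Bernstein type}, arXiv:1207.5126.

\bibitem{Be} A. Bergman, \emph{Inner approximations of doubling weights with applications to Beurling--Malliavin theory in Toeplitz kernels}, arXiv:2509.21229.

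\bibitem{BM} A. Beurling, P. Malliavin, \emph{On the closure of characters and the zeros of entire functions}, Acta Math. 118 (1967), 79--93.

\bibitem{dB} L. de Branges, \emph{Hilbert spaces of entire functions}, Prentice-Hall, 1968.

\bibitem{HJ} V. Havin, B. J\"oricke, \emph{The uncertainty principle in harmonic analysis}, Springer, 1994.

\bibitem{K} P. Koosis, \emph{The logarithmic integral}, I and II, Cambridge University Press, 1988 and 1992.

\bibitem{MP} N. Makarov, A. Poltoratski, \emph{Beurling--Malliavin theory for Toeplitz kernels}, Invent. Math. 180 (2010), 443--480.

\bibitem{MNO} J. Marzo, S. Nitzan, J.-F. Olsen, \emph{Sampling and interpolation in de Branges spaces with doubling phase}, arXiv:1103.0566.

\bibitem{MiP} M. Mitkovski, A. Poltoratski, \emph{P\'olya sequences, Toeplitz kernels and gap theorems}, Adv. Math. 224 (2010), 1057--1070.

\bibitem{P1} A. Poltoratski, \emph{Spectral gaps for sets and measures}, Acta Math. 208 (2012), 151--209; arXiv:0908.2079.

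\bibitem{P2} A. Poltoratski, \emph{A problem on completeness of exponentials}, Ann. of Math. 178 (2013), 983--1016.

\bibitem{P3} A. Poltoratski, \emph{Type alternative for Frostman measures}, arXiv:1803.00520.

\bibitem{P4} A. Poltoratski, \emph{Complex analysis in completeness, spectral and scattering problems}, arXiv:2608.28801.

\bibitem{Sa} E. Sawyer, \emph{A weighted weak type inequality for the maximal function}, Proc. Amer. Math. Soc. 93 (1985), 610--614.

\end{thebibliography}

\end{document}
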